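# Fracture strength of a disordered elastic interface: Weakest links, crack bridging and the Gumbel limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the asymptotic strength distribution of a fuse network that breaks along a disordered weak plane, keeping the long-ranged elastic interactions and all damage accumulated before the peak load. We prove that the weakest link hypothesis holds, with vanishing relative error in the low-strength tail. We prove that the tail has the Duxbury-Leath-Beale (DLB) form with a sharp constant, which crack bridging makes strictly smaller than the longest-crack value. For smoothly distributed thresholds we prove convergence to the Gumbel distribution.

---

A long joint gives way at a lower stress than a short one. Since Weibull this has been attributed to the weakest of many independent parts, which makes strength a problem in extreme value theory [1]. In an elastic solid, however, the parts are not independent. Every crack loads all the others, and cracks grow and merge before the sample fails.

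Duxbury *et al.* [2] obtained a strength distribution for the diluted fuse network from the stability of its longest crack. Manzato *et al.* [3] found in simulations that the weakest link hypothesis and the DLB form survive the interactions, and showed that the DLB formula has a Gumbel limit. Later simulations showed that the critical crack typically forms by coalescence [4], and that Griffith's criterion applied to the initial cracks does not give the strength distribution [5]. Exact results exist for fiber bundles in which load passes only to nearby survivors [6]. For the elastic load transfer introduced by Hedgepeth [7], and for interfaces between elastic blocks, the evidence we know of comes from simulations and approximate cluster models [8,9].

This leaves three questions. First, can the weakest link hypothesis be derived from elasticity? Second, does the DLB exponent have a sharp value once damage is included, and does the longest crack set it? Third, does the true strength distribution have a Gumbel limit? We answer them for a two-dimensional network whose breakable bonds lie in one plane. We prove that (i) the weakest link hypothesis holds, (ii) the DLB exponent has a sharp value, strictly below the longest-crack one, and (iii) the limit is Gumbel when the thresholds are smoothly distributed. Our proofs do not cover damage spread through the bulk, as simulated in Ref. [3], where cracks can also shield one another.

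Take two semi-infinite cylinders of the tilted square lattice with unit conductances. Join their $L$ boundary sites pairwise by fuses of zero resistance, and drive a current $\sigma L$ across. The thresholds $t_i$ are independent. With probability $q\in(0,1)$ a fuse is missing ($t_i=0$). Otherwise $t_i$ has a distribution $G$ on $(0,1]$ with $G(t)\le Ct^m$ for some $m>4$. This includes the disorder of Refs. [2,3], where all fuses present have threshold one. The most overloaded fuse is broken repeatedly, and the strength $\sigma_f$ is the peak value of $\sigma$. We write $S_L(\sigma)=P(\sigma_f>\sigma)$ and $F_L=1-S_L$.

**Theorem.** *There are a function $\lambda(\sigma)$, independent of $L$, and constants $\theta,\sigma_0>0$ with the following properties.*

*(i) As $\sigma\to0$, uniformly in $L\ge\sigma^{-8}$,*
$$(1-o(1))\,F_L(\sigma-\sigma^{3+\theta})\le 1-e^{-L\lambda(\sigma)}\le(1+o(1))\,F_L(\sigma).\tag{1}$$

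*(ii) We have*
$$\lim_{\sigma\to0}\sigma^2\log\lambda(\sigma)=-\sigma_0^2,\qquad \sigma_0^2\le\frac{85}{98}\cdot\frac4\pi\log\frac1q .\tag{2}$$
*In particular $\sigma_f\sqrt{\log L}\to\sigma_0$ in probability.*

*(iii) Suppose $G$ has density $t^{m-1}(1-t)^{m'-1}\rho(t)$, with $m,m'>4$ and $\rho$ positive and $C^2$ on $[0,1]$. Then the shift in Eq. (1) can be dropped, and*
$$\lim_{L\to\infty}S_L(B_L+A_Ly)=\exp(-e^y),\tag{3}$$
*where $S_L(B_L)=1/e$ and $A_L=\sigma_0/[2(\log L)^{3/2}]$.*

At typical strengths the shift in Eq. (1) is much smaller than $A_L$. The longest-crack argument would give $\sigma_0^2=(4/\pi)\log(1/q)$. Below, $\ell=\sigma^{-2}$, the constants $c,C$ do not depend on $\sigma$ or $L$, and we ignore rounding to integers.

We begin with the elasticity. A boundary voltage $e^{ikx}$ drives a current $2|\sin(k/2)|e^{ikx}$ into a half-lattice. The probability kernel
$$J(r)=\frac1{4r^2-1}\quad(r\ne0),\qquad J(0)=0,$$
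satisfies $1-\hat J(k)=\frac\pi2|\sin(k/2)|$. If $D$ is the set of broken fuses, Kirchhoff's equations therefore become
$$j=a+J(1_Dj),\tag{4}$$
with source $a=\sigma$. Off $D$, $j$ is the current. On $D$ it is $2/\pi$ times the voltage jump, which we call the opening. This is also Hedgepeth's model [7]. We work on $\mathbb Z$ and regard the ring as a periodic configuration.

For any source $a\ge0$ the solution is $j_D^a=\sum_{n\ge0}(J1_D)^na$. Thus load performs a random walk with steps $J$ until it reaches an intact fuse. The solution increases with $a$ and $D$, and for finite $D$ it dominates every subsolution of Eq. (4). A *cascade* breaks fuses with $j\ge t$ until none remain. By monotonicity its final state is the smallest stable set, whatever the order of breaking. Hence $\sigma_f\le\sigma$ exactly when the cascade at stress $\sigma$ breaks everything.

Let $k_D(x)=\sum_{z\notin D}J(x-z)$, and let $E(D)=\sum_Daj$ be the released energy. The maximum principle, and the inequality $\langle v,(1-J)v\rangle\ge\sum k_Dv^2$ for $v$ supported on $D$, give
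$$\max_Dj\le\max_D\frac a{k_D},\qquad E(D)\le\sum_D\frac{a^2}{k_D}.\tag{5}$$
Breaking fuse $i$ raises $E$ by $j_D(i)^2$ times the mean number of visits to $i$ of a walk started at $i$ and killed off $D\cup\{i\}$. This factor lies between $1$ and $1/k_D(i)$.

A *crack* is a maximal interval of broken fuses, and its *tips* are its two intact neighbors. Put $h_r=4^{-r}\binom{2r}r\sim(\pi r)^{-1/2}$ and $g_r=(2r+1)h_r$. A walk started at distance $x$ from a tip, inside a crack of length $N$, first leaves the crack $r$ sites beyond that tip with probability [10]
$$H_N(x,r)=\frac{x\,h_x\,g_{N-x}\,h_r}{(x+r)\,g_{N+r}}.\tag{6}$$
In particular
$$H_N(x,0)\asymp\sqrt{\frac{N+1-x}{Nx}},\qquad H_N(x,r)\le h_rH_N(x,0).\tag{7}$$
Since $\sum_{x=0}^Nh_xg_{N-x}=N+1$, an isolated crack has tip current $\sigma(N+1)/g_N$. This exceeds, and is asymptotic to, $\sigma\sqrt{\pi N}/2$. Any crack of length at least $4\ell/\pi$ therefore runs away.

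The basic estimate is a version of Griffith's energy balance [11]. It says that a stable crack contains an initial flaw of comparable length. For small $\eta>0$, call a fuse *strong* if $t\ge\eta$. Call an interval a *seed* if less than a fraction $\eta$ of its fuses are strong. An interval of length $n$ is a seed with probability at most $e^{-cn}$.

**Lemma 1.** *Let $\Gamma$ be a crack of length $N$ in the final state of a cascade whose source is monotone on $\Gamma$. Suppose both tip currents are at most $T$. Then $j\le CT\sqrt N$ on $\Gamma$. If every $w$ consecutive sites of $\Gamma$ contain at least $\eta w/2$ strong fuses, then $N\le C_{\eta,T}\,w$.*

*Proof.* Freeze the other cracks into the source $a_\Gamma=a+J(1_{D\setminus\Gamma}j_D)$. By monotonicity, the cascade on $\Gamma$ alone with this source breaks all of $\Gamma$. On $\Gamma$, $a_\Gamma$ is a decreasing function plus an increasing one. Let $A(d)$ be the first at distance $d$ from the left tip plus the second at distance $d$ from the right tip, and set $A(d)=0$ for $d>\lceil N/2\rceil$. Then $A$ decreases and $a_\Gamma(x)\le A(d(x))$, where $d(x)$ is the distance to the nearer tip. Equation (7) gives
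$$\sum_dA(d)\,d^{-1/2}\le CT.\tag{8}$$
Hence $A(d)\le CTd^{-1/2}$ and $\sum A^2\le CT^2$. Since $k_\Gamma\ge c/d$, Eq. (5) proves the first claim.

For the second, let constants depend on $\eta$ and $T$. Break all fuses of $\Gamma$ that are not strong, and run the cascade until $\nu\ge w$ strong ones have broken. Then $E\ge\eta^2\nu$.

Tile $\Gamma$ by cells of length $w$. In a cell that retains half of its strong fuses, $k\ge c/w$. The other cells, including an incomplete one, cover at most $C\nu$ sites. Every site has $\nu$ intact sites within distance $C\nu$, so $k\ge c/\nu$ everywhere. Using $k\ge c/d$ where $d\le\nu$, Eq. (5) gives
$$E\le C\sum_{d\le\nu}dA(d)^2+C\nu^2A(\nu)^2+Cw\sum_d A(d)^2\le C\sum_{d\le\nu}\sqrt d\,A(d)+Cw.$$
Divide by $\nu$ and sum over $\nu=w,2w,4w,\dots$, up to the number of strong fuses in $\Gamma$. Each term is at least $\eta^2$, while the sum is bounded by Eq. (8). So $\Gamma$ has at most $Cw$ strong fuses, and $N\le Cw$. ∎

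We now prove the weakest link relation. Fix $\theta>0$ with $2+3\theta<m(\frac12-5\theta)$, and set
$$w=\ell^\theta,\qquad b=\sigma w^5,\qquad W=\ell^2w,\qquad R=\ell^3w^3.$$
A *window* is an interval of $R$ random fuses in an otherwise unbreakable line. Let $\Pi(\sigma)$ be the probability that the window fails, meaning that all its fuses break, and define $\lambda=\Pi/R$. Everything below remains true if $R$ is changed by a bounded factor. Clearly $\Pi\ge q^{2\ell}$. We show after Lemma 2, independently of the present argument, that $\Pi\le e^{-c\ell}$.

In a surviving window all cracks are shorter than $2\ell$ and all tip currents are at most one. This includes an unbreakable tip at the edge: the frozen source then increases toward the other tip, which by Eq. (6) carries the larger current. Lemma 1 thus gives $j\le C\sqrt\ell$ throughout the window.

By the symmetry of $J$, $j_D(x)/\sigma$ is the mean number of steps taken by a walk from $x$ until it lands outside $D$. Stop this walk also when it leaves a given interval containing $[x-W,x+W]$, and call the stopping time $\tau$. Wald's identity, applied to step lengths truncated at $W$, bounds the probability of leaving by $C\langle\tau\rangle W^{-1}\log W$. Therefore
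$$\sigma\langle\tau\rangle\le j_D(x)\le\langle\tau\rangle\Big[\sigma+C\,\frac{\log W}{W}\max_Dj_D\Big].\tag{9}$$

Call an interval of $6W$ sites a *buffer* if it contains no seed of length $w$ and no threshold in $(0,b]$. Since $Wb^m\to0$, such an interval is a buffer with probability tending to one. A stretch of $R'=6W\ell w=o(R)$ sites therefore lacks a buffer with probability at most $e^{-\ell w}$.

Consider a buffer in a surviving window. By Lemma 1, the cracks meeting its central $4W$ sites have length at most $Cw$. There the walk is absorbed with probability at least $c/w^2$ per step. Equation (9) gives $j\le C\sigma w^2<b$ on the central $2W$ sites, so only missing fuses are broken there.

Cover the ring by $n_0=\lceil L/(R-R')\rceil$ evenly spaced windows. Suppose all of them survive and every overlap contains a buffer. Cut the ring at the center of one buffer in each overlap. On each segment let $D$ equal the final state $D^*$ of the window containing it. Then $D=D^*$ also within distance $W$ of the segment. Applying Eq. (9) to this neighborhood gives, on the segment,
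$$j_D\le j_{D^*}\Big[1+C\,\frac{\log W}{\sigma W}\max_Dj_D\Big].$$
Taking the maximum shows that $\max_Dj_D\le C\sqrt\ell$. The bracket is therefore $1+o(\sigma^{2+\theta})$, and $D$ is stable at stress $\sigma-\sigma^{3+\theta}$.

Survival of a window is an increasing event in the thresholds, and increasing events of independent variables are positively correlated [12]. Hence
$$F_L(\sigma-\sigma^{3+\theta})\le1-(1-\Pi)^{n_0}+Le^{-\ell w}.$$
The last term is $o(L\lambda)$, and is $o(1)$ when $L\lambda\le\ell$. This proves the left inequality of Eq. (1), which is trivial when $L\lambda>\ell$. Conversely, failure of any window breaks the ring, so $F_L(\sigma)\ge1-(1-\Pi)^{\lfloor L/R\rfloor}$. This proves (i).

We turn to the DLB exponent. The problem resembles the nucleation of critical droplets in bootstrap percolation [13], except that several cracks may cooperate at a distance. We will reduce any failure to a finite list of crack advances, and then show that the list can be enlarged to work at any much smaller stress.

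A single advance is described by the *tip problem* of intensity $\kappa$. The sites $r\le0$ are broken, the sites $1,\dots,n$ are breakable and carry the source $\kappa h_{r-1}$, and the rest are unbreakable. Let $p_n(\kappa)$ be the probability that all $n$ fuses break.

Because $H_\infty(x,0)=h_x$ and $\sum_{x=0}^rh_xh_{r-x}=1$, the tip current stays equal to $\kappa$ if the fuses are broken from left to right. Hence $p_n(\kappa)=1$ for $\kappa\ge1$, and the current at $n+1$ never exceeds $\kappa$. The same order shows that the total energy release is at most $2\kappa^2n$. If $\kappa\le\eta^2$, all $n$ fuses can therefore break only if they form a seed.

Choose $1\gg\eta\gg\gamma\gg\delta$, each sufficiently small in terms of the previous ones. In the proof of (ii), constants without subscripts do not depend on these parameters. Divide the line into *blocks* of length $n=\varepsilon\ell$, with $\varepsilon\le\delta^3$ fixed. In defining seeds and auxiliary cascades, give the fuses outside the window threshold one.

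Let $U$ be a union of blocks with $|U|\le C\ell$, whose components, and the gaps between them, have length at least $n/\gamma$. The first and last blocks of each component are its *tip blocks*, and the rest of $U$ is the *core*. For a tip block $B$, let $\kappa_B$ be the current at the adjacent tip when exactly $U$ is broken.

Run the tip problem of intensity $\kappa_B+\eta^3$ on the thresholds of $B$, read outward, with the last $\gamma n$ of them set to zero. Call $B$ *open* if the first $(1-\eta)n$ fuses all break. Conditioning the last $\eta n$ fuses to be missing only favors this event, so
$$P(B\text{ open})\le q^{-\eta n}\,p_n(\kappa_B+\eta^3).\tag{10}$$

We also need a *shift estimate*. When $U$ is broken, the frozen source $a_\Gamma$ of a component $\Gamma$ varies by a factor $1+O(\gamma)$ over a distance $n$. Translating the crack therefore shows two things. Shortening $\Gamma$ by at most $n$ at either end leaves a tip current at most $(1+C\gamma)\kappa_B$. Prolonging it by at most $n$ gives a tip current at least $(1-C\gamma)\kappa_B$.

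**Lemma 2.** *If every seed of length $\delta n$ meets the core and no tip block is open, the window survives. Here $U$ may be empty.*

*Proof.* No block is open, so $\kappa_B+\eta^3<1$ for all $B$. The source $a_\Gamma$ varies by a bounded factor over the outer $n/(2\gamma)$ sites of $\Gamma$. Hence Eq. (7) gives $a_\Gamma\le C\sqrt{\gamma/n}$ on the tip blocks.

Let $U^+$ be $U$ without the outer $\eta n$ sites of each tip block. Equation (7) and the shift estimate give
$$j_{U^+}\le C/\sqrt{\eta n}\tag{11}$$
at distance $\eta n/4$ from $U^+$. Since $J(r)$ is convex and decreasing for $r\ge1$, this holds at all greater distances too.

We compare the window with two kinds of auxiliary cascade:

- For each tip block, the cascade that defines openness.
- For each site at distance at least $\eta n/2$ from $U^+$, the cascade on the interval $Q$ of radius $\eta n/4$ around it. The source is $C_1/\sqrt{\eta n}$, with $C_1$ a large constant, and the $\gamma n$ thresholds at each end are set to zero.

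Call the stretches of zeroed thresholds *end zones*. In the final states of these cascades all finite cracks have tip currents at most $C$. Lemma 1, applied with length $8\gamma n$, shows that they are shorter than $C_\eta\gamma n\ll\eta n$. So a crack through the center of $Q$, or through a site of $B\setminus U^+$ within $\eta n/2$ of $U^+$, misses the end zones. Lemma 1, now with length $\delta n$, bounds its opening by
$$C_\eta\sqrt{\delta n}\le u_0/2,\qquad u_0=\gamma^2\sqrt n.\tag{12}$$
Every site outside $U^+$ is of one of these two kinds.

Let $D$ be a state reached by the window's cascade, starting from the empty set. Assume inductively that on each $B$ and $Q$ it is contained in the auxiliary final state. Let $u=1_Dj_D$, and let $\mu$ be the larger of $u_0$ and the maximum of $u$ off $U^+$. Since $u\le\sigma+Ju$, comparison on $U^+$ gives $u\le\mu+1_{U^+}j_{U^+}$ everywhere.

Let $I$ be an interval $Q$ or a component $\Gamma$. Take a cutoff $\chi$ that equals one off $I$ and falls smoothly to zero over the outer $\gamma n$ sites at each end of $I$. Then $|(J-1)\chi|\le C/(\gamma n+d)$ on $I$, where $d$ is the distance to its ends. The function $f=j_D-\mu\chi$ satisfies $f=\sigma+J(u-\mu\chi)+\mu(J-1)\chi$. On $I$ it is therefore a subsolution of Eq. (4) for the broken set $D\cap I$ and the source
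$$a'=\sigma+J(1_{U^+\setminus I}\,j_{U^+})+\frac{C\mu}{\gamma n+d}.\tag{13}$$

For $I=Q$, Eq. (11) gives $a'\le(\mu/u_0)C_1/\sqrt{\eta n}$.

For $I=\Gamma$ and a tip block $B\subset\Gamma$, break all of $\Gamma\setminus B$ and move its source to the point where the walk first leaves it. This move does not change the solution on $B$. By Eq. (7) and the shift estimate, the first two terms of Eq. (13) contribute at most $(\kappa_B+C\sqrt\gamma)h_{r-1}$ at the $r$th site of $B$. The last term contributes at most $C\mu h_{r-1}/(\gamma\sqrt n)$. The total is at most $(\mu/u_0)(\kappa_B+\eta^3)h_{r-1}$. Extending $\Gamma\setminus B$ to a half-line only increases the solution.

Thus, off the end zones, $j_D$ is at most $\mu/u_0$ times each final auxiliary solution. Equation (12) gives $u\le\mu/2$ off $U^+$, which forces $\mu=u_0$. Hence the next fuse to break is already broken in every auxiliary cascade that contains it, and the induction continues. The window contains some $Q$, which retains intact fuses. ∎

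Taking $U$ empty shows that failure requires a seed of length $\delta n$. This is the bound $\Pi\le e^{-c\ell}$ used earlier.

To extract the list of advances, let $V(r)$ be the union of all seeds of length at least $r$. A union of seeds has a subcover with overlap at most two, so less than a fraction $2\eta$ of its fuses are strong. A given set $V$ has this property with probability at most $q_\eta^{|V|}$, where $q_\eta\to q$ as $\eta\to0$, by Chernoff's bound.

Consider the scales $n=\delta^{3i}\ell$ with $1\le i\le5\delta^{-4}$. If $|V(\delta n)|>4\ell$ at one of them, a bounded number of seeds covers $4\ell$ sites. This has probability at most $e^{o(\ell)}q_\eta^{4\ell}=o(\Pi)$. Otherwise the sets $V(\delta n)\setminus V(n/\delta^2)$, which are disjoint for different $i$, have at most $\delta^4\ell$ sites for some $i$. Fix that scale and put $V=V(n/\delta^2)$.

Group the blocks into cells of length $n/\delta$, and take the cells meeting $V(\delta n)$ as the initial core. Such a cell either lies within $\delta n$ of $V$, or meets an interval of length $\delta n$ contained in $V(\delta n)\setminus V$. Hence the core has at most $|V|+C\delta\ell$ sites and at most $C\delta\ell/n$ components. Add tip blocks to form $U$, and repeat the following until $|U|\ge2\ell$:

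- If a gap of $U$ is shorter than $n/\gamma$, add it to $U$.
- Otherwise choose an open tip block $B$, and add the block beyond it to $U$.

When the window fails, Lemma 2 guarantees that an open block exists. The chosen blocks are distinct and disjoint from $V$. Given the record of the construction, the $\kappa_B$ are fixed numbers, so the bounds (10) multiply. There are only polynomially many records in $\ell$.

Call an advance *driven* if $\kappa_B+\eta^3>\eta^2$. In that case $\kappa_B+\eta^3\le(1+2\eta)\kappa_B$. For any other advance $p_n(\kappa_B+\eta^3)\le q_\eta^n$.

Now slide the final components together until no gap exceeds $n/\gamma$. This can only increase each $\kappa_B$, since $J$ decreases with distance. Filling the remaining gaps gives a single interval of length between $2\ell$ and $C\ell$. We call the resulting list a *plan*. Let $m_0$ be the number of its blocks that were not added by driven advances. Apart from at most $C\delta\ell/\gamma$ sites, these blocks are accounted for by $V$ and the undriven advances. The union bound thus yields a plan for which
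$$\Pi(\sigma)\le e^{\zeta\ell}\,q^{m_0n}\prod_{\rm driven}p_n\big((1+2\eta)\kappa_B\big),\tag{14}$$
where $\zeta=\zeta(\eta)\to0$ as $\eta\to0$.

Measured in blocks, there are finitely many plans for given $\eta,\gamma,\delta$. Take a sequence of stresses attaining $\limsup\sigma^2\log\Pi$, along which the plan and $\varepsilon=\delta^{3i}$ are fixed.

For this plan, each $\kappa_B$ has a limit $K_B>0$ whenever $\ell\to\infty$ and $n/\ell\to\varepsilon$. Indeed, the walk rescaled by $\ell$ in space and time converges to the Cauchy process [14], which leaves a finite union of intervals by jumping out of its closure. The rescaled exit times have uniform exponential tails, because $k_U\ge c/\ell$. So $j_U/(\sigma\ell)$ converges boundedly on $U$, and $a_\Gamma/\sigma$ converges uniformly. Equation (6) then expresses $\kappa_B$ as a convergent Riemann sum.

Fix $\sigma_1$ far along the sequence, with block length $n_1$, so that $\kappa_B\le(1+\eta)K_B$. For $\sigma\to0$, enlarge every block to $s=\lceil\varepsilon\ell/n_1\rceil$ pieces of length $n_1$. Require all fuses in the $m_0$ blocks to be missing. In each block added by a driven advance, require every piece to break completely in the tip problem of intensity $(1+4\eta)K_B$. By Eq. (14), these independent requirements have probability at least $[\Pi(\sigma_1)e^{-\zeta/\sigma_1^2}]^s$.

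Such a window fails at stress $(1+6\eta)\sigma$. To see this, follow the plan. By the shift estimate, the tip current at the start of each piece is at least $(1+5\eta)K_B$. The length $n_1$ is fixed, the crack length diverges, and the frozen source tends to zero. Equation (6) then shows that the load first arriving at the $r$th site of the piece is at least $(1-o(1))(1+5\eta)K_Bh_{r-1}$. For each of the finitely many patterns of breaks in the piece, the redistribution of this load converges to that of the tip problem. So every piece breaks, and the final crack runs away.

It follows that
$$\liminf\sigma^2\log\Pi\ge(1+6\eta)^2\big[\limsup\sigma^2\log\Pi-\zeta\big].$$
Letting $\eta\to0$ proves that the limit in Eq. (2) exists. It is strictly negative because $\Pi\le e^{-c\ell}$.

Bridging gives the upper bound on $\sigma_0$. If a long crack has tip current $K$, the next site carries $(\frac12-o(1))K$ by Eq. (6). If that fuse is missing, at least a fraction $J(1)=\frac13$ of its load returns to the tip, which then carries at least $(\frac76-o(1))K$. A crack of length $(\frac{36}{49}+o(1))\,4\ell/\pi$ therefore grows through a stretch in which every second fuse is missing. To reach the length $4\ell/\pi$, only a fraction $\frac{36}{49}+\frac12\cdot\frac{13}{49}=\frac{85}{98}$ of the fuses need be missing. This completes (ii). The saving is the same for every $q$, so the longest-crack constant does not become exact for dilute disorder.

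Does Eq. (2) imply the Gumbel law? By itself it does not, since it fixes $\log\lambda$ only up to $o(\ell)$. We need the ratio limit
$$\frac{\Pi(\sigma+y\sigma^3)}{\Pi(\sigma)}\to e^{2\sigma_0^2y},\tag{15}$$
locally uniformly in $y$, with the same $R$ in the numerator and denominator. We obtain it by combining the limit (2) with approximate convexity, a strategy familiar from Kesten's ratio theorem for self-avoiding walks [15].

Assume the hypothesis of (iii), and fix $\sigma$ and $R$. Raising the stress to $e^x\sigma$, with $0\le x\le2$, is equivalent to multiplying the thresholds by $e^{-x}$. Call the resulting law $P_x$, and fix $\eta$ so that seeds are exponentially unlikely under every $P_x$.

The following procedure, which does not depend on $x$, decides whether the window fails. First reveal all thresholds that are at most $b$. Give the unknown ones the provisional value one, and run the cascade. If the window fails, stop. Otherwise reveal the leftmost unknown threshold at which $j>b$, and repeat. If there is none, the state is stable for the true thresholds and the window survives.

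We claim that only $O(\ell)$ nonzero thresholds are revealed, outside an event of negligible probability. The number of thresholds in $(0,b]$ has mean $O(Rb^m)=o(\ell)$. All later revelations occur at sites with $j_D>b$, where $D$ is the last provisional state that survives.

Let $\Lambda$ be the union of the cracks of $D$ longer than a large multiple of $w$. By Lemma 1 they contain disjoint seeds, each of length at least $w$, of total length at least $c|\Lambda|$. These are also seeds for the true thresholds. Such a family of total length $M\ell$ or more exists with probability at most
$$e^{-cM\ell/2}\sum_{\nu\ge0}\Big(R\sum_{n\ge w}e^{-cn/2}\Big)^\nu\le2e^{-cM\ell/2}.$$
For large $M$ this is $o(q^{2\ell})$, so we may assume $|\Lambda|\le C\ell$.

Write $j_D=j_0+j'$ with $j_0=j_{D\setminus\Lambda}$. The cracks of $D\setminus\Lambda$ have length $O(w)$, so $j_0\le C\sigma w^2<b/2$. Summing the equation $j'=J(1_Dj')+J(1_\Lambda j_0)$ over all sites gives
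$$\sum_{\mathbb Z\setminus D}j'=\sum_\Lambda j_0\le C\sigma w^2|\Lambda|.$$
The left side is at least $cw^{-2}\sum_{D\setminus\Lambda}j'$. Hence $j'$ has total mass at most $C\sigma w^4|\Lambda|$ off $\Lambda$, and exceeds $b/2$ at no more than $C|\Lambda|/w$ sites there. This proves the claim.

Let $\mathcal A$ be the event that the procedure ends in failure after revealing at most $M\ell$ nonzero thresholds. For a large constant $M$,
$$\phi(x):=\log P_x(\mathcal A)=\log\Pi(e^x\sigma)+o(1)$$
uniformly in $x$.

The likelihood $\mathcal L$ of an outcome of the procedure has a factor $e^xG'(e^xt_i)$ for each revealed nonzero threshold, and a factor $1-G(e^xb)$ for each unknown one. Its other factors do not depend on $x$. It is $C^2$ in $x$ with integrable derivatives, and
$$\partial_x^2\log\mathcal L\ge-C\sum_{{\rm revealed},\ t_i>0}(1-e^xt_i)^{-2}-CRb^m.$$
Differentiating under the integral and dropping a variance gives $\phi''\ge\langle\partial_x^2\log\mathcal L\mid\mathcal A\rangle$.

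Thresholds below $b$ contribute $O(1)$ each. For a later revelation, condition on what was revealed before. The unknown thresholds are then still independent. Failure is decreasing in the new threshold, while $(1-e^xt_i)^{-2}$ is increasing and has bounded mean. By the correlation inequality [12], the mean of this term on the failure event is at most $C\,\Pi(e^x\sigma)$. Summing over the first $M\ell$ revelations gives
$$\phi''(x)\ge-C\ell.\tag{16}$$

The functions $\phi/\ell+Cx^2$ are therefore convex. By Eq. (2) they converge pointwise to $-\sigma_0^2e^{-2x}+Cx^2$. When differentiable convex functions converge to a differentiable limit on an open interval, their derivatives converge locally uniformly [16]. So $\phi'/\ell\to2\sigma_0^2e^{-2x}$ near $x=1$. Integrating over a range of order $1/\ell$ gives Eq. (15) at the stress $e\sigma$.

Equation (15) removes the shift from Eq. (1). The strength has no atoms at positive values, so $B_L$ exists for large $L$. Equations (1) and (2) give $B_L\sim\sigma_0/\sqrt{\log L}$ and $L\lambda(B_L)\to1$. Since $A_L\sim B_L^3/(2\sigma_0^2)$, Eq. (15) gives Eq. (3), and the theorem is proved. Under the same hypothesis we also obtain
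$$\sup_\sigma\big|S_{2L}(\sigma)-S_L(\sigma)^2\big|\to0,$$
which is the interface version of the renormalization relation tested numerically in Ref. [3].

The theorem also quantifies the warning of Ref. [3] against extrapolating the universal form. At a stress $\xi B_L$ with fixed $0<\xi<1$, the true failure probability is $L^{1-1/\xi^2+o(1)}$. The Gumbel form with the constants $A_L$ and $B_L$ predicts $L^{-2(1-\xi)+o(1)}$, which is too large by a power of $L$.

In conclusion, for a weak plane in a two-dimensional elastic medium we have derived the weakest link relation, a sharp DLB exponent and the Gumbel limit directly from Kirchhoff's equations and the breaking rule. Interactions leave distant nucleation events asymptotically independent, but they change the exponent of a single event by a finite factor. We have not found $\sigma_0$ in closed form, and our proof of the Gumbel limit does not apply to identical thresholds. These two questions, and the extension to damage in the bulk, are left open.

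---

[1] W. Weibull, *A Statistical Theory of the Strength of Materials* (Stockholm, 1939); E. J. Gumbel, *Statistics of Extremes* (Columbia University Press, 1958).

[2] P. M. Duxbury, P. L. Leath, and P. D. Beale, Phys. Rev. B **36**, 367 (1987).

[3] C. Manzato, A. Shekhawat, P. K. V. V. Nukala, M. J. Alava, J. P. Sethna, and S. Zapperi, Phys. Rev. Lett. **108**, 065504 (2012).

[4] C. Manzato, M. J. Alava, and S. Zapperi, arXiv:1308.2519.

[5] Z. Bertalan, A. Shekhawat, J. P. Sethna, and S. Zapperi, arXiv:1404.4584.

[6] D. G. Harlow, Proc. R. Soc. Lond. A **397**, 211 (1985); C.-C. Kuo and S. L. Phoenix, J. Appl. Probab. **24**, 137 (1987); P. M. Duxbury and P. L. Leath, Phys. Rev. B **49**, 12676 (1994); S. L. Phoenix and I. J. Beyerlein, Phys. Rev. E **62**, 1622 (2000).

[7] J. M. Hedgepeth, *Stress Concentrations in Filamentary Structures*, NASA TN D-882 (1961).

[8] S. Mahesh, S. L. Phoenix, and I. J. Beyerlein, Int. J. Fract. **115**, 41 (2002); A. Gupta, S. Mahesh, and S. M. Keralavarma, Phys. Rev. E **96**, 043002 (2017).

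[9] G. G. Batrouni, A. Hansen, and J. Schmittbuhl, Phys. Rev. E **65**, 036126 (2002).

[10] The single-crack solution is classical. The tip current appears in Ref. [7], and $H_N(x,0)$ is, up to sign, a prediction coefficient of J. R. M. Hosking, Biometrika **68**, 165 (1981). To verify Eq. (6), note that it equals $J(r+1)$ for $N=1$. Using $h_{r+1}=h_r(2r+1)/(2r+2)$, its right side satisfies, for $1\le x\le N$,
$$H_{N+1}(x+1,r)=H_N(x,r+1)+H_N(x,0)H_{N+1}(1,r),$$
$$H_{N+1}(x,r)=H_N(x,r)+H_N(N+1-x,0)H_{N+1}(N+1,r).$$
By induction it is harmonic for the walk on both subintervals of length $N$, and hence on the whole crack of length $N+1$.

[11] A. A. Griffith, Phil. Trans. R. Soc. A **221**, 163 (1921).

[12] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[13] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988); A. E. Holroyd, Probab. Theory Relat. Fields **125**, 195 (2003).

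[14] A. V. Skorokhod, Theory Probab. Appl. **2**, 138 (1957). Convergence of normalized sums of independent, identically distributed steps to a stable law implies convergence of the paths. Here $1-\hat J(k)\sim\pi|k|/4$.

[15] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[16] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorem 25.7.
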